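\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{^{\mathrm T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\def\done{{\hfill$\square$\medskip}}

\begin{document}

\title{The $n^{3/4}$ threshold for likelihood-based $p$-values with many nuisance parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified signed root, the adjusted profile likelihood and the parametric bootstrap are recommended when nuisance parameters are numerous, but outside stratified models it has been unclear how many they can accommodate. We consider canonical generalized linear models with $n$ observations and $d$ nuisance covariates, the design being unstructured with leverages of order $d/n$. The three methods are shown to give asymptotically uniform, and asymptotically identical, $p$-values when $d=o(n^{3/4})$, provided that the fitted linear predictors stay bounded. This proviso can be checked from the data. It holds with probability tending to one for every such design when $d=o(n^{2/3})$, and for dense random designs and stratified designs over the whole range. A logistic example shows that all three methods can fail when $d$ is of exact order $n^{3/4}$. For a class of continuous responses, the common $p$-value also agrees with that of the exact conditional test.
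\end{abstract}

\maketitle

\section{Introduction}

Refinements of first-order likelihood theory are most needed when a model contains many nuisance parameters. With $d$ of them and $n$ observations, the mean of the signed root likelihood ratio statistic is in general of order $d/n^{1/2}$, so its normal approximation breaks down when $d$ reaches $n^{1/2}$. The standard remedies are the modified signed root $R^*$, the adjusted profile likelihood and the parametric bootstrap. Their behaviour for fixed $d$ is thoroughly understood. For increasing $d$ there is a satisfactory theory only in stratified models, where each nuisance parameter belongs to its own independent block of data. There the remedies work when $d=o(n^{3/4})$. How many nuisance parameters they can accommodate without such structure, for instance in a logistic regression on many dense covariates, has to our knowledge remained open. We answer this question for generalized linear models with canonical link, and make two contributions.

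We show that the threshold is again $n^{3/4}$. Below it, all three methods reproduce the $p$-value of an efficient score test that could be computed only if the nuisance parameters were known. The main requirement on the design is that the largest leverage be $o(n^{-1/4})$. For a completely arbitrary design with $d$ between $n^{2/3}$ and $n^{3/4}$, the conclusion is proved on the observable event that the fitted linear predictors are bounded. A mild further condition makes this event almost certain. At the threshold, we find the exact limiting error of each method in an example.

We also show, for a class of continuous responses, that these $p$-values respect conditioning on the sufficient statistic for the nuisance parameter. The conditional and marginal distributions of the efficient score are found to agree for $d$ as large as $n^{1-\gamma}$, for any $\gamma>0$. It follows that $R^*$ approximates exact conditional inference far beyond the range covered by its usual derivation.

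\section{Background}

Let $Y_1,\ldots,Y_n$ be independent, with $Y_i$ having density $\exp\{\eta_iy-b(\eta_i)\}$ relative to a fixed measure. The function $b$ is finite, with $b''>0$, on an open interval $\mathcal N$. The vector of linear predictors is
\[
\eta=o+\psi x+Z\phi ,
\]
where $o$ is a known offset, $\psi$ is the scalar interest parameter and $Z$ is an $n\times d$ matrix of rank $d$. Logistic and Poisson regression are the leading cases. We test $\psi=\psi_0$ against larger values, and all calculations are made under the null hypothesis. The other tail follows by changing the signs of $x$ and $\psi$, and confidence sets follow by inversion.

Write $\tilde\eta(\psi)$ for the linear predictor fitted by maximum likelihood with $\psi$ held fixed, and put $\tilde\eta=\tilde\eta(\psi_0)$. Let $M(\psi)$ be the profile loglikelihood and $\hat\psi$ its maximizer. The signed root, Wald and score pivots are
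\begin{gather*}
R=\sgn(\hat\psi-\psi_0)[2\{M(\hat\psi)-M(\psi_0)\}]^{1/2},\\
T_W=(\hat\psi-\psi_0)\{-M''(\hat\psi)\}^{1/2},\qquad T_S=M'(\psi_0)\{-M''(\psi_0)\}^{-1/2}.
\end{gather*}
In this model the modified profile loglikelihood (Barndorff-Nielsen (1983); see also Cox and Reid (1987)) is $\bar M=M+B$, where
\[
B(\psi)=\tfrac12\log\det\bigl(Z\T\diag[b''\{\tilde\eta(\psi)\}]Z\bigr).
\]
Let $\bar\psi$ be a stationary point of $\bar M$ nearest to $\hat\psi$, and define $\bar R$ like $R$, with $\bar M$ and $\bar\psi$ in place of $M$ and $\hat\psi$. The modified signed root of Barndorff-Nielsen (1986) takes the form (Pierce and Peters (1992))
\begin{equation}\label{rstar}
R^*=R+R^{-1}\log(T_W/R)+R^{-1}\{B(\hat\psi)-B(\psi_0)\}.
\end{equation}
The bootstrap $p$-value $p_B$ is the probability that $R$ is at least its observed value when the data are drawn with linear predictor $\tilde\eta$ (DiCiccio, Martin and Stern (2001), Lee and Young (2005)). Either $T_W$ or $T_S$ may be bootstrapped instead.

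For increasing $d$, Portnoy (1988) and He and Shao (2000) justified first-order theory up to about $d=n^{1/2}$. Sartori (2003) showed that with $d$ strata of size $m$, modified profile likelihood is valid when $d=o(m^3)$, that is, when $d=o(n^{3/4})$; see also Hahn and Newey (2004). Bellio, Kosmidis, Salvan and Sartori (2023) obtained corresponding results for the bootstrap. These arguments expand the contribution of each stratum separately. For unstructured models, the closest work is that of Tang and Reid (2020), who found the orders of the corrections in \eqref{rstar} when $d=O(n^\alpha)$ with $\alpha<1/2$. The Laplace and saddlepoint expansions from which $R^*$ is normally derived become unreliable at or before that point (Shun and McCullagh (1995)).

Larger dimensions have been reached by other routes. Mammen (1989) treated $M$-estimators in linear models, and their bootstrap, for $d$ nearly $n^{2/3}$. Lin, Su, Mou, Ding and Wainwright (2024) reached a similar range for jackknife corrections, including generalized linear models with random covariates. Sur, Chen and Cand\`es (2019) allowed $d$ proportional to $n$ for Gaussian covariates. Koltchinskii (2022) constructed estimators by iterated bias reduction, under dimension-free smoothness conditions that a bound on leverage does not supply.

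Our starting point is the analysis of DiCiccio, Kuffner, Young and Zaretzki (2015), for fixed $d$. They observed, as did Pierce and Bellio (2006), that adjusting the profile likelihood shifts a pivot by a quantity that is effectively nonrandom, and that such a shift cancels from the $p$-value. They also obtained conditional validity from \emph{stability}, meaning agreement of the conditional and marginal distributions of a pivot. In their setting the shift is $O(n^{-1/2})$. In ours it can be almost as large as $n^{1/4}$, and the task is to show that it is nevertheless nonrandom to within $o_p(1)$.

Section 4 identifies the shift, and Section 5 compares the $p$-values. Stability is considered in Section 6. Section 7 verifies the conditions for particular designs and shows that the threshold is sharp.

\section{Notation}

Scalar functions act on vectors componentwise, and $uv$ and $u^2$ denote componentwise products. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_\infty$ for the maximum norm and $\circ$ for the entrywise product of matrices. The letter $C$ stands for constants not depending on $n$. Let $V$ be the column space of $Z$ and $H$ the orthogonal projection onto $V$. Put
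\[
h=\max\bigl(n^{-1/2},\max_iH_{ii}\bigr),\qquad s=nh^2,\qquad \Delta=h^{1/2}+n^{1/2}h^2 .
\]
Then $1\le s\le nh$ and $\|v\|_\infty\le h^{1/2}\|v\|$ for $v\in V$. If the leverages $H_{ii}$ are of comparable size and $d\ge n^{1/2}$, then $h$ is of order $d/n$.

For a vector $\zeta$ of linear predictors, define
\begin{gather*}
W_\zeta=\diag\{b''(\zeta)\},\qquad G_\zeta=Z(Z\T W_\zeta Z)^{-1}Z\T,\qquad a_\zeta=x-G_\zeta W_\zeta x,\\
k_\zeta=b'''(\zeta)g_\zeta,\qquad J_\zeta=a_\zeta\T W_\zeta a_\zeta,\qquad \rho_\zeta=\tfrac12a_\zeta\T k_\zeta,
\end{gather*}
where $g_\zeta$ is the diagonal of $G_\zeta$. Thus $a_\zeta$ is the residual of $x$ after weighted regression on $Z$. Differentiation of the likelihood equations gives, at $\zeta=\tilde\eta(\psi)$,
\begin{equation}\label{deriv}
\tilde\eta'(\psi)=a_\zeta,\qquad M''(\psi)=-J_\zeta,\qquad B'(\psi)=\rho_\zeta .
\end{equation}
The subscript is omitted when $\zeta$ is the true value $\eta$, and we put $w=b''(\eta)$, $t=b'''(\eta)$ and $\varepsilon=Y-b'(\eta)$. The quantity $-\rho$ is the familiar leading term in the bias of the profile score (McCullagh and Tibshirani (1990)). The standardized efficient score is
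\[
\xi=J^{-1/2}a\T\varepsilon .
\]

Fix a compact interval $\mathcal I\subset\mathcal N$. We use the following conditions.
\begin{itemize}
\item[(C1)] Every $\eta_i$ lies in $\mathcal I$.
\item[(C2)] $J\ge n/C$, and $a=a^0+a^1$ with $\|a^0\|_\infty\le C$ and $\|a^1\|\le Cs^{1/2}$.
\item[(C3)] $h=o(n^{-1/4})$, or equivalently $\Delta\to0$.
\end{itemize}
Condition (C2) says that the covariate of interest, after regression on the others, is bounded and not negligible. One may think of $a^1$ as zero; it is allowed because the bootstrap requires it. By the Berry--Esseen theorem, $\sup_z|\Pr(\xi\le z)-\Phi(z)|\le Ch$.

Let $\mathcal E$ be the event that $\tilde\eta$ exists and has all its components in $\mathcal I$. Let $\pi$ be the bootstrap probability that $\mathcal E$ fails. Both can be evaluated from the data. An order statement made \emph{on $\mathcal E$} includes the assertion that the quantities in it are well defined, apart from a subset of $\mathcal E$ whose probability tends to zero.

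The calculations are made with a \emph{working loglikelihood}. This is obtained by replacing $b$ by a smooth function on the whole line that agrees with $b$ on a neighbourhood of $\mathcal I$, satisfies $C^{-1}\le b''\le C$, and has bounded derivatives of orders three to five. The distribution of $Y$ is not altered. For the working loglikelihood all fits exist, and for every $\zeta$,
\begin{equation}\label{G}
\|G_\zeta\|\le C,\quad |G_{\zeta,il}|\le Ch,\quad \sum_lG_{\zeta,il}^2\le Ch,\quad \|G_\zeta\circ G_\zeta\|\le Ch .
\end{equation}
Indeed, $G_\zeta$ and $G_\zeta^2$ are bounded by $CH$ in the positive semidefinite order, and the last inequality follows from the bound on row sums. Since $J_\zeta=\min_{v\in V}(x-v)\T W_\zeta(x-v)$, we also have $n/C\le J_\zeta\le Cn$. Hence $\|a_\zeta\|\le Cn^{1/2}$ and $|\rho_\zeta|\le Cnh$.

\section{Expansion of $R$ and other pivots}

The three unadjusted pivots differ from $\xi$ by the same nonrandom shift.

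\begin{theorem}\label{t1}
Under (C1)--(C3), on $\mathcal E$, each of $R$, $T_W$ and $T_S$ equals
\[
\xi-J^{-1/2}\rho+O_p(\Delta).
\]
\end{theorem}

The proof rests on two lemmas. Both assume (C1)--(C3) and refer to the working loglikelihood.

\begin{lemma}\label{l1}
$M'(\psi_0)=a\T\varepsilon-\rho+O_p\{(nh)^{1/2}+s\}$.
\end{lemma}
\emph{Proof.} See Appendix. \done

\begin{lemma}\label{l2}
For each fixed $K$, uniformly over $\zeta=\tilde\eta(\psi)$ with $|\psi-\psi_0|\le Kh$,
\[
J_\zeta=J\{1+O_p(h)\},\qquad \rho_\zeta=\rho+O_p(s),
\]
and $a_\zeta-a=u+u'$ with $\|u\|_\infty=o_p(1)$ and $\|u'\|=O_p(s^{1/2})$.
\end{lemma}
\emph{Proof.} See Appendix. \done

\emph{Proof of Theorem \ref{t1}.} Consider first the working loglikelihood. Lemma \ref{l1} gives $M'(\psi_0)=O_p(nh)$. As $M''\le-n/C$, it follows that $\hat\psi-\psi_0=O_p(h)$, so Lemma \ref{l2} applies between $\psi_0$ and $\hat\psi$. By \eqref{deriv},
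\[
M'(\psi_0)=\int_{\psi_0}^{\hat\psi}J_{\tilde\eta(\psi)}\,d\psi,\qquad R^2=2\int_{\psi_0}^{\hat\psi}(\psi-\psi_0)J_{\tilde\eta(\psi)}\,d\psi .
\]
Therefore each of $R$, $T_W$, $T_S$ and $J^{1/2}(\hat\psi-\psi_0)$ equals
\begin{equation}\label{ratio}
J^{-1/2}M'(\psi_0)\{1+O_p(h)\}.
\end{equation}
The first factor is $O_p(n^{1/2}h)$, and the expansion follows from Lemma \ref{l1}.

Now return to the actual loglikelihood. On $\mathcal E$ its fit at $\psi_0$ solves the working likelihood equations, so the two fits coincide. Lemma \ref{l2} and (C2) give $\|a_\zeta\|_\infty=O_p(s^{1/2})$. By \eqref{deriv}, the working fits thus satisfy
\[
\sup_{|\psi-\psi_0|\le Kh}\|\tilde\eta(\psi)-\tilde\eta\|_\infty=O_p(hs^{1/2})=o_p(1).
\]
They therefore stay where $b$ is unaltered, and by concavity they are the actual fits. So the two versions of $M$, and the two versions of $B$, coincide on this window, apart from a subset of $\mathcal E$ of vanishing probability. The window contains $\hat\psi$ with probability arbitrarily near one when $K$ is large. \done

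In particular, when $\Pr(\mathcal E)\to1$, the normal approximation to $R$ is valid if and only if $J^{-1/2}\rho\to0$. The shift may be of order $n^{1/2}h$.

\section{Comparison of $p$-values}

Each of the three remedies removes the shift.

\begin{theorem}\label{t2}
Under (C1)--(C3), on $\mathcal E$,
\[
R^*=\xi+O_p(\Delta),\qquad \bar R=\xi+O_p(\Delta).
\]
\end{theorem}
\emph{Proof.} By the last paragraph of the preceding proof, we may use the working loglikelihood. Theorem \ref{t1} and the approximate normality of $\xi$ give $1/R=O_p(1)$. By \eqref{ratio}, the second term of \eqref{rstar} is then $O_p(h)$. By \eqref{deriv}, \eqref{ratio} and Lemma \ref{l2}, the third term is
\[
R^{-1}(\hat\psi-\psi_0)\{\rho+O_p(s)\}=J^{-1/2}\{\rho+O_p(s)\}\{1+O_p(h)\}=J^{-1/2}\rho+O_p(\Delta).
\]
This proves the first statement.

For the second, put $z=J^{1/2}(\psi-\psi_0)$. The two lemmas show that
\[
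d\bar M/dz=\xi-z+O_p(\Delta)
\]
uniformly for $|\psi-\psi_0|\le Kh$. When $K$ is large, then with probability arbitrarily near one this derivative changes sign in the window, at a point nearer to $\hat\psi$ than either end of the window. So $\bar\psi$ lies in the window, and corresponds to $\bar z=\xi+O_p(\Delta)$. Integration gives $2\{\bar M(\bar\psi)-\bar M(\psi_0)\}=\xi^2+O_p(\Delta)$. Since $1/\xi=O_p(1)$, the result follows. \done

\begin{theorem}\label{t3}
Under (C1)--(C3), on $\mathcal E$, the bootstrap $p$-value based on any of $R$, $T_W$ and $T_S$ satisfies
\[
|p_B-\{1-\Phi(\xi)\}|\le\pi+o_p(1).
\]
\end{theorem}
\emph{Proof.} On $\mathcal E$ the bootstrap parameter $\tilde\eta$ satisfies (C1). By Lemma \ref{l2}, with probability arbitrarily near one it also satisfies (C2) with a larger constant, the decomposition being $a_{\tilde\eta}=(a^0+u)+(a^1+u')$. Theorem \ref{t1} holds for every sequence of parameters satisfying the conditions, and hence uniformly over them. Let $T$ be the pivot and let a dagger mark bootstrap quantities. Then
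\[
\sup_z\bigl|{\Pr}^\dagger\bigl(T^\dagger+J_{\tilde\eta}^{-1/2}\rho_{\tilde\eta}\ge z\bigr)-\{1-\Phi(z)\}\bigr|\le\pi+o_p(1).
\]
Take $z=T+J_{\tilde\eta}^{-1/2}\rho_{\tilde\eta}$. Lemma \ref{l2} gives $J_{\tilde\eta}^{-1/2}\rho_{\tilde\eta}=J^{-1/2}\rho+O_p(\Delta)$, so Theorem \ref{t1} gives $z=\xi+O_p(\Delta)$. \done

Thus, whenever $\Pr(\mathcal E)\to1$ and $\pi\to0$ in probability, the $p$-values from $R^*$, from $\bar R$ and from the three bootstrap procedures agree to $o_p(1)$ and are asymptotically uniform. Without any further condition, a test that uses $R^*$ or $\bar R$ and rejects only on $\mathcal E$ has asymptotic level at most the nominal one.

\section{Stability}

The statistic $Z\T Y$ is sufficient for $\phi$ when $\psi=\psi_0$. The exact conditional $p$-value $p_C$ is the upper tail probability of $x\T Y$ given $Z\T Y$. It is this quantity that $R^*$ is designed to approximate; DiCiccio and Young (2008) consider the bootstrap from the same viewpoint. For discrete responses and dense covariates the conditional distribution is often degenerate, so we consider continuous responses.
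\begin{itemize}
\item[(C4)] Each $Y_i$ has a smooth positive Lebesgue density $f_i$ on an interval, and the first two derivatives of its Stein kernel
\[
\tau_i(y)=f_i(y)^{-1}\int_y^\infty\{v-b'(\eta_i)\}f_i(v)\,dv
\]
are bounded by $C$.
\end{itemize}
An example is gamma regression with known shape, where $\tau_i(y)=y/|\eta_i|$.

\begin{theorem}\label{t4}
Suppose that (C1), (C2) and (C4) hold, and that $h\le n^{-\gamma}$ for some fixed $\gamma>0$. The total variation distance between the conditional distribution of $\xi$ given $Z\T Y$ and the standard normal distribution has expectation $O(h^{1/2})$. Consequently $p_C=1-\Phi(\xi)+O_p(h^{1/2})$.
\end{theorem}

The proof uses integration by parts in the manner of the Malliavin--Stein method (Nourdin and Peccati (2012)), along directions that leave $Z\T Y$ unchanged. Write $\tau_i=\tau_i(Y_i)$, $\Omega=\diag(\tau_i)$ and $\partial_i=\partial/\partial Y_i$. For a vector field $u=u(Y)$, put $\mathcal Du=\sum_i(\varepsilon_iu_i-\tau_i\partial_iu_i)$. Suppose that $F$ and $u$ are continuously differentiable, and that they and their derivatives grow at most polynomially. The defining property $E(\varepsilon_iF)=E(\tau_i\partial_iF)$ of the Stein kernel then gives
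\begin{equation}\label{ibp}
E(F\,\mathcal Du)=\sum_iE(\tau_iu_i\partial_iF).
\end{equation}

\begin{lemma}\label{l3}
Under the conditions of Theorem \ref{t4}, there is such a field $u$ with
\[
Z\T\Omega u=0,\qquad E[\{\mathcal D(a-u)\}^2]\le Cnh,\qquad E|a\T\Omega u-J|\le Cnh .
\]
\end{lemma}
\emph{Proof.} See Appendix. \done

\emph{Proof of Theorem \ref{t4}.} In \eqref{ibp} take $F=F_0(Z\T Y)\varphi(\xi)$, where $F_0$ is smooth with compact support and $\varphi$ is bounded with a bounded continuous derivative. The derivative of $F_0$ makes no contribution, because $Z\T\Omega u=0$. Since $\mathcal Da=J^{1/2}\xi$ and $F_0$ is arbitrary, almost surely
\[
E\{\varphi'(\xi)-\xi\varphi(\xi)\mid Z\T Y\}=E\{\varphi'(\xi)\Gamma_1-\varphi(\xi)\Gamma_2\mid Z\T Y\},
\]
where $\Gamma_1=1-a\T\Omega u/J$ and $\Gamma_2=J^{-1/2}\mathcal D(a-u)$. For continuous $f$ with values in $[0,1]$, Stein's equation $\varphi'(z)-z\varphi(z)=f(z)-\int f\,d\Phi$ has a solution with $|\varphi|\le2$ and $|\varphi'|\le2$ (Nourdin and Peccati (2012, Section 3.3)). Countably many such $f$ determine the total variation distance. That distance is therefore at most $2E(|\Gamma_1|+|\Gamma_2|\mid Z\T Y)$, whose mean is $O(h^{1/2})$ by Lemma \ref{l3}. Finally, $x\T Y-a\T Y$ is a function of $Z\T Y$, so $p_C$ is the conditional upper tail probability of $\xi$. \done

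Combining Theorems \ref{t2} and \ref{t4} gives $1-\Phi(R^*)=p_C+O_p(\Delta)$ on $\mathcal E$, under (C1)--(C4). By Theorem \ref{t3}, $p_B$ differs from $p_C$ by at most $\pi+o_p(1)$.

\section{Examples}

\subsection{Designs for which the fits are bounded}

The leading term in the bias of $\tilde\eta$ is $-\frac12Gk$ (Cordeiro and McCullagh (1991)). Put $\beta=\|Gk\|_\infty$.

\begin{theorem}\label{t5}
Suppose that (C1)--(C3) hold, that the $\eta_i$ stay a fixed positive distance from the endpoints of $\mathcal I$, and that
\begin{equation}\label{bias}
\beta\,n^{1/2}h^{3/2}\to0 .
\end{equation}
Then $\Pr(\mathcal E)\to1$, and $\pi\to0$ in probability.
\end{theorem}
\emph{Proof.} See Appendix. \done

Under (C3), condition \eqref{bias} holds if $\beta=O(h^{1/2})$, that is, if the biases of the fitted predictors are of no larger order than their standard errors.

Example 1. {\it Arbitrary designs.} We always have $\beta\le h^{1/2}\|Gk\|\le Cn^{1/2}h^{3/2}$. So \eqref{bias} holds for every design with $h=o(n^{-1/3})$. For comparable leverages this is $d=o(n^{2/3})$.

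Example 2. {\it Stratified designs.} If the columns of $Z$ indicate disjoint strata, then $\sum_l|G_{il}|\le C$. Hence $\beta\le Ch$, and \eqref{bias} follows from (C3). With strata of equal size, we recover the range found by Sartori (2003).

Example 3. {\it Dense random designs.} Let the rows $(o_i,x_i,z_i)$ be independent and identically distributed, with $\eta_i$ confined to a compact subinterval of the interior of $\mathcal I$. Suppose that $E(z_iz_i\T)$ is the identity and that $c\T z_i$ is sub-Gaussian with a fixed constant for all unit vectors $c$. Let $x_i^\circ$ be the residual from the population regression of $x_i$ on $z_i$ with weight $w_i$. Suppose that $x_i^\circ$ is bounded, with mean square bounded away from zero. We show that all the conditions of Theorem \ref{t5} hold, with probability tending to one, when $d=o(n^{3/4})$.

With probability tending to one, the eigenvalues of $Z\T Z/n$ lie in $[1/2,2]$ and $\max_i\|z_i\|^2\le C(d+\log n)$ (Vershynin (2018, Chapter 4)). This gives (C3). Let $\Sigma_i=\sum_{l\ne i}w_lz_lz_l\T$. The Sherman--Morrison formula gives
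\[
G_{il}=\vartheta_iz_i\T\Sigma_i^{-1}z_l,\qquad G_{ll}=z_l\T\Sigma_i^{-1}z_l+O(G_{il}^2),
\]
with $\vartheta_i=1+O(h)$. Using \eqref{G}, we obtain
\begin{align*}
(Gk)_i&=\vartheta_iz_i\T v_i+O(h^2), & v_i&=\Sigma_i^{-1}\sum_{l\ne i}z_lt_l\,z_l\T\Sigma_i^{-1}z_l,\\
(GWx^\circ)_i&=\vartheta_iz_i\T v_i'+O(h), & v_i'&=\Sigma_i^{-1}\sum_{l\ne i}z_lw_lx_l^\circ .
\end{align*}
Here $\max_i\|v_i\|=O_p(h)$. Since $E(z_lw_lx_l^\circ)=0$, we also have $\max_i\|v_i'\|=O_p(h^{1/2})$. Both vectors are independent of $z_i$, so a union bound gives
\[
\beta=O_p\{h(\log n)^{1/2}\},\qquad \|a-x^\circ\|_\infty=\|GWx^\circ\|_\infty=O_p\{(h\log n)^{1/2}\}.
\]
Conditions \eqref{bias} and (C2) follow. Theorems \ref{t2} and \ref{t3} therefore validate all three methods for these designs throughout the range $d=o(n^{3/4})$.

\subsection{A design at the threshold}

Example 4. {\it A series of $2\times2$ tables.} Take $N$ strata of each of two types, $l=1,2$, every stratum having its own intercept. A stratum of type $l$ with intercept $\phi$ contains $m$ binary responses with logit $\phi+\theta_l$ and $m$ with logit $\phi-\theta_l$, where $\theta_l=o_l+\psi x_l$. Let
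\[
x_1=-2,\qquad x_2=1,\qquad \omega_l=\tanh(o_l/2)=l/3 ,
\]
and let $\psi_0$ and all the true intercepts be zero. Then $n=4Nm$, $d=2N$ and $J=37Nm/18$, and every leverage is $1/(2m)$. Suppose that $m\to\infty$ and $N/m^3\to\lambda\in(0,\infty)$, so that $d$ is of exact order $n^{3/4}$. Conditions (C1), (C2) and \eqref{bias} hold, and (C3) just fails.

\begin{theorem}\label{t6}
In Example 4, with $\kappa=\frac9{20}(18\lambda/37)^{1/2}$,
\[
R^*=\xi+\tfrac14\kappa+o_p(1),\qquad \bar R=\xi+\tfrac14\kappa+o_p(1),\qquad p_B=1-\Phi(\xi+\kappa)+o_p(1).
\]
\end{theorem}
\emph{Proof.} See Appendix. \done

All three tests thus have limiting size above the nominal level, and the bootstrap no longer agrees with the other two. The condition $h=o(n^{-1/4})$ cannot be weakened to $h=O(n^{-1/4})$.

\section{Discussion}

For canonical generalized linear models, the range of dimensions known for stratified data does not depend on the independence of the strata. What matters is leverage. First-order inference needs $h=o(n^{-1/2})$ in general, whereas $R^*$, the adjusted profile likelihood and the bootstrap need only $h=o(n^{-1/4})$. Theorem \ref{t4} suggests that the failure of these methods at the threshold is one of approximation: for the continuous families considered there, exact conditional inference continues to match the efficient score test when $h$ is any negative power of $n$.

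Some cases are not covered. We have assumed a canonical link, known dispersion and bounded true linear predictors. For designs that violate \eqref{bias}, we have not determined what happens outside the event $\mathcal E$. It would also be useful to know whether iterating the bootstrap moves the threshold towards $n$ for discrete responses.

\section*{Appendix}

\subsection*{Preliminaries}

Under (C1) the moments of the $\varepsilon_i$ of each order are uniformly bounded. The inequalities of Whittle (1960) then state that, for $\nu\ge2$, a nonrandom vector $c$ and a nonrandom matrix $Q$,
\begin{equation}\label{whittle}
E|c\T\varepsilon|^\nu\le C_\nu\|c\|^\nu,\qquad E|\varepsilon\T Q\varepsilon-E(\varepsilon\T Q\varepsilon)|^\nu\le C_\nu\|Q\|_F^\nu .
\end{equation}
Call a nonrandom $n\times n$ matrix $A$ \emph{flat} if $\|A\|\le C$ and each row has norm at most $Ch^{1/2}$. By \eqref{G}, both $G$ and $h^{-1}G\circ G$ are flat. For flat $A$, \eqref{whittle} and (C3) give
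\begin{equation}\label{flat}
\|A\varepsilon\|=O_p\{(nh)^{1/2}\},\qquad \|(A\varepsilon)^2\|=O_p(s^{1/2}),\qquad \|A\varepsilon\|_\infty=o_p(1).
\end{equation}
The last statement uses $\nu=10$ and $nh^5\to0$.

Call a random vector $u$ \emph{regular} if $u=A\varepsilon+u'$, with $A$ flat and $\|u'\|=O_p(s^{1/2})$. If $u$ depends on $\psi$, we require that $A$ does not and that the bound is uniform. Three rules follow.
\begin{itemize}
\item[(a)] Regularity is preserved by addition, by componentwise multiplication with a nonrandom vector having bounded entries, and by multiplication with a flat matrix.
\item[(b)] If $u$ and $v$ are regular and $\|v\|_\infty\le C$, then $\|uv\|=O_p(s^{1/2})$.
\item[(c)] If $u$ and $v$ are regular, and $c$ is nonrandom with $\|c\|\le Cn^{1/2}$, then $\|u\|=O_p\{(nh)^{1/2}\}$, $u\T v=O_p(nh)$ and $c\T u=O_p(nh)$.
\end{itemize}
For (b), write $v=A'\varepsilon+v'$ and $uv=(A\varepsilon)(A'\varepsilon)+(A\varepsilon)v'+u'v$, and use \eqref{flat}. For the last part of (c), note that $c\T A\varepsilon=O_p(n^{1/2})$, $n^{1/2}\le nh$ and $(ns)^{1/2}=nh$.

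For the working loglikelihood, put $\delta=\tilde\eta-\eta$, $\ell=G\varepsilon$ and $r=\delta-\ell$. All three lie in $V$. The likelihood equations say that $Hb'(\eta+\delta)=HY$. Since $b''\ge C^{-1}$, for any $\delta_0\in V$ we have
\[
C^{-1}\|\delta-\delta_0\|^2\le(\delta-\delta_0)\T\{b'(\eta+\delta)-b'(\eta+\delta_0)\},
\]
and therefore
\begin{equation}\label{convex}
\|\delta-\delta_0\|\le C\|H\{Y-b'(\eta+\delta_0)\}\| .
\end{equation}
Take $\delta_0=\ell$ and use $HWG=H$. This gives $\|r\|\le C\|\ell^2\|=O_p(s^{1/2})$, so $\delta$ is regular.

\subsection*{Proof of Lemma \ref{l1}}

Let $q=b'(\eta+\delta)-b'(\eta)-w\delta$. The likelihood equations are $Z\T(\varepsilon-w\delta-q)=0$. Together with $Z\T Wa=0$ and $x-a\in V$, they give
\[
r=-Gq,\qquad M'(\psi_0)=a\T\varepsilon-a\T q .
\]
Expand first in $r$ about $\eta+\ell$, and then in $\ell$. Componentwise, $|q|\le C(\ell^2+|r|)$ and
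\begin{equation}\label{q}
q=\tfrac12t\ell^2+\tfrac16b^{(4)}(\eta)\ell^3+t\ell r+q',\qquad |q'|\le C(\ell^4+r^2).
\end{equation}
Thus $\|q\|=O_p(s^{1/2})$ and $\sum_i|q_i'|=O_p(s)$. In particular $(a^1)\T q=O_p(s)$. Also $(a^1)\T k=O(s)$, so it suffices to show that
\[
(a^0)\T q=\tfrac12(a^0)\T k+O_p\{(nh)^{1/2}+s\}.
\]

The first term of \eqref{q} contributes $\frac12\varepsilon\T G\diag(a^0t)G\varepsilon$. Its mean is $\frac12(a^0)\T k$, because $GWG=G$. Its variance is $O(nh)$, by \eqref{whittle} and $\|G\|_F^2\le Cnh$.

For the third term, put $y=G(a^0t\ell)$, which has the form $A\varepsilon$ with $A$ flat. Then $(a^0t\ell)\T r=-y\T q$. By \eqref{q},
\[
\Bigl|y\T q-\tfrac12\sum_it_iy_i\ell_i^2\Bigr|\le C\|y\ell\|(\|\ell^2\|+\|r\|)+\|y\|_\infty\sum_i|q_i'|=O_p(s).
\]

There remain two cubic forms, each of the type
\[
U=\sum_ic_i(A_1\varepsilon)_i(A_2\varepsilon)_i(A_3\varepsilon)_i .
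\]
Here the $c_i$ are bounded, and each $A_j$ is $G$ or $G\diag(a^0t)G$. These matrices are flat, with entries $O(h)$. A joint cumulant of $\nu\ge2$ variables of the form $(A_j\varepsilon)_i$ is therefore $O(h^{\nu-1})$. Write $E(U^2)$ as a sum over pairs of indices $i,i'$ and over partitions of the six factors into blocks of size at least two.

A partition with at most two blocks contributes $O(n^2h^4)=O(s^2)$. A partition into three pairs has either one or three pairs linking $i$ to $i'$. Each linking pair gives an entry of a matrix $A_jWA_{j'}\T$, which has operator norm $O(1)$, entries $O(h)$ and squared Frobenius norm $O(nh)$. With one link, the contribution is a bilinear form in two vectors with entries $O(h)$, and so is $O(nh^2)$. With three links, the Cauchy--Schwarz inequality bounds it by $Ch\cdot nh$. Hence $E(U^2)\le C(s^2+s)$, and $U=O_p(s)$. \done

\subsection*{Proof of Lemma \ref{l2}}

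By \eqref{deriv}, $\|\zeta-\tilde\eta\|\le Cn^{1/2}Kh=CKs^{1/2}$. So $\zeta-\eta=\ell+r_\psi$, with $\|r_\psi\|=O_p(s^{1/2})$ uniformly. For $f=b''$ or $f=b'''$,
\[
f(\zeta)-f(\eta)=f'(\eta)\ell+O(\ell^2+|r_\psi|).
\]
Hence $\bar w=b''(\zeta)-w$ and $\bar t=b'''(\zeta)-t$ are regular, and they are also bounded. With $D=\diag(\bar w)$, we have the exact identities
\begin{equation}\label{resolvent}
G_\zeta=G-G_\zeta DG,\qquad a_\zeta=a-G_\zeta Da,\qquad J_\zeta=J+a_\zeta\T Da .
\end{equation}

The vector $Da=\bar wa^0+\bar wa^1$ is regular, by (a) and (C2). So is $GDa$, and (b) gives $\|DGDa\|=O_p(s^{1/2})$. Therefore
\[
a_\zeta-a=-GDa+G_\zeta DGDa
\]
is regular. In view of \eqref{flat}, this is the last assertion of the lemma. Rule (c) now gives
\[
J_\zeta-J=a\T Da+(a_\zeta-a)\T Da=O_p(nh).
\]

Next, \eqref{resolvent} shows that $g_\zeta-g$ is the sum of $-(G\circ G)\bar w$ and the diagonal of $G_\zeta DGDG$. The $i$th entry of that diagonal is bounded in absolute value by
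\[
C\sum_l(G_{\zeta,il}^2+G_{il}^2)\bar w_l^2 .
\]
By \eqref{G} and (b), the diagonal has norm at most $Ch\|\bar w^2\|=O_p(hs^{1/2})$. Thus $h^{-1}(g_\zeta-g)$ is regular. Since
\[
k_\zeta-k=t(g_\zeta-g)+g\bar t+\bar t(g_\zeta-g),
\]
rules (a) and (b) show that $h^{-1}(k_\zeta-k)$ is regular too. Finally, $\|k\|\le Chn^{1/2}$, and (c) gives
\[
2(\rho_\zeta-\rho)=k\T(a_\zeta-a)+a\T(k_\zeta-k)+(a_\zeta-a)\T(k_\zeta-k)=h\,O_p(nh)=O_p(s),
\]
as required. \done

\subsection*{Proof of Lemma \ref{l3}}

We may take the columns of $Z$ to be orthonormal. Put $\Sigma=Z\T\Omega Z$ and $G_\Omega=Z\Sigma^{-1}Z\T$. We have $E(\tau_i)=w_i$, and by (C4) the moments of the $\tau_i$ are bounded. Hence $E\{\min(\tau_i,K)\}\ge C^{-1}$ for a large fixed $K$.

We use the matrix Chernoff bound (Tropp (2012)). For independent positive semidefinite $d\times d$ matrices of norm at most $L$, whose expected sum has least eigenvalue $\mu$, the least eigenvalue of the sum is at most $\mu/2$ with probability at most $de^{-\mu/(8L)}$. Apply this to the matrices $\min(\tau_i,K)z_iz_i\T$, with $L=Kh$. It gives a constant $c>0$ for which the event $\mathcal G=\{\lambda_{\min}(\Sigma)>c\}$ fails with probability smaller than any power of $n$.

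Let $\chi$ be a smooth function of $\Sigma$ that equals one when $\lambda_{\min}\ge c$ and zero when $\lambda_{\min}\le c/2$. It can be obtained by mollifying a Lipschitz function of $\lambda_{\min}$, so that its gradient is bounded by $C$ and its second derivatives are bounded. Define
\[
u=\chi\,(a-G_\Omega\Omega a),\qquad e=a-u .
\]
Then $Z\T\Omega u=0$. The field $e$ and its first derivatives are bounded by a fixed polynomial in $n$ and $\max_i\tau_i$. The complement of $\mathcal G$ therefore contributes $o(1)$ to the expectations below.

Direct differentiation gives $\partial_i\mathcal De=e_i-\tau_i'\partial_ie_i+\mathcal D(\partial_ie)$. Apply \eqref{ibp} with $F=\mathcal De$, and then again with $F=\tau_ie_i$. The terms in $\tau_i'$ cancel, leaving
\begin{equation}\label{iso}
E\{(\mathcal De)^2\}=E(e\T\Omega e)+E\sum_{i,l}\tau_i\tau_l\,\partial_ie_l\,\partial_le_i .
\end{equation}
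On $\mathcal G$ we have $e=G_\Omega(\Omega-W)a$, and $G_\Omega$ is bounded by $CH$. Thus
\[
e\T\Omega e\le Ca\T(\Omega-W)H(\Omega-W)a ,
\]
and the right side has mean $C\sum_ia_i^2H_{ii}\,{\rm var}(\tau_i)\le Cnh$.

Also on $\mathcal G$, $\partial_le_i=G_{\Omega,il}\tau_l'u_l$. The matrix $\Pi=\Omega^{1/2}G_\Omega\Omega^{1/2}$ is an orthogonal projection. So the double sum in \eqref{iso} is
\[
\sum_{i,l}\Pi_{il}^2\tau_i'\tau_l'u_iu_l\le C\sum_i\Pi_{ii}u_i^2\le Ch\,u\T\Omega u\le Ch\,a\T\Omega a ,
\]
and the last expression has mean $O(nh)$. This proves the bound for $\mathcal De$.

Lastly, $a\T\Omega u=a\T\Omega a-e\T\Omega e$ on $\mathcal G$, and
\[
E|a\T\Omega a-J|\le C\|a^2\|\le C(n^{1/2}+s)\le Cnh ,
\]
which completes the proof. \done

\subsection*{Proof of Theorem \ref{t5}}

Put $v=Gk$, so that $\|v\|\le Cs^{1/2}$. We first show that the working fit satisfies $\|\delta\|_\infty=o_p(1)$ whenever (C1) and (C3) hold and
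\begin{equation}\label{v}
\|v\|_\infty\to0,\qquad h^{1/2}\|v^2\|\to0 .
\end{equation}
Let $r_2=-\frac12G(t\ell^2)$ and $y=r_2+\frac12v$. Each $y_i$ is a centred quadratic form in $\varepsilon$, whose matrix has squared Frobenius norm at most $Ch\sum_lG_{il}^2\le Ch^2$. By \eqref{whittle}, $E|y_i|^\nu\le C_\nu h^\nu$, and so $\|y\|_\infty=o_p(1)$.

Apply \eqref{convex} with $\delta_0=\ell+r_2$. Since $H(\varepsilon-w\delta_0-\frac12t\ell^2)=0$, Taylor expansion gives
\begin{align*}
\|\delta-\delta_0\|&\le C(\|\ell^3\|+\|\ell r_2\|+\|r_2^2\|)\\
&\le C(\|\ell^3\|+\|\ell v\|+\|\ell y\|+\|y^2\|+\|v^2\|)=O_p\{(hs)^{1/2}\}+C\|v^2\| .
\end{align*}
As $\delta-\delta_0\in V$, its maximum norm is $O_p(n^{1/2}h^2)+Ch^{1/2}\|v^2\|=o_p(1)$. Also $\|\delta_0\|_\infty=o_p(1)$, and the claim follows.

Condition \eqref{bias} says that $\beta(hs)^{1/2}\to0$. It implies \eqref{v}, since both $\beta^2$ and $h^{1/2}\|v^2\|$ are at most $C\beta(hs)^{1/2}$. The working fit therefore lies in $\mathcal I$ with probability tending to one, and it is then the actual fit. Thus $\Pr(\mathcal E)\to1$.

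For the bootstrap, take $\zeta=\tilde\eta$ and $v^\dagger=G_\zeta k_\zeta$. By \eqref{resolvent},
\[
v^\dagger-v=G_\zeta(k_\zeta-k-\bar wv).
\]
The proof of Lemma \ref{l2} and rule (c) give $\|k_\zeta-k\|=O_p\{(hs)^{1/2}\}$. Moreover,
\[
\|\bar wv\|\le C\|\ell v\|+C\beta\|r\|=O_p\{(hs)^{1/2}+\beta s^{1/2}\}.
\]
Hence $h^{1/2}\|v^\dagger-v\|=o_p(1)$. Since $v^\dagger-v\in V$, we also have $\|v^\dagger-v\|_\infty=o_p(1)$, and so $v^\dagger$ satisfies \eqref{v} in probability. Apply the first part of the proof under bootstrap sampling, along subsequences on which these limits hold almost surely. The bootstrap fit is then within $o_p(1)$ of $\tilde\eta$ in maximum norm, and hence within $o_p(1)$ of $\eta$. Therefore $\pi\to0$ in probability. \done

\subsection*{Proof of Theorem \ref{t6}}

Consider one stratum of type $l$. Let $Y_+$ and $Y_-$ be the numbers of successes in its two halves, and put $u=(Y_++Y_-)/m-1$. By Hoeffding's inequality, the largest $|u|$ over all strata is $o_p(1)$. Write
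\[
c=\coth\theta_l,\qquad S=(c^2-1+u^2)^{1/2}.
\]
The two fitted probabilities have sum $1+u$ and odds ratio $e^{2\theta_l}$. Solving the resulting quadratic equation shows that their difference is $F(u)=c-S$. The information for the intercept is $m\sigma^2(u)$, where $\sigma^2=S(c-S)$. The stratum contributes $x_l\{Y_+-Y_--mF(u)\}$ to $M'$ and $x_l\Psi(u)$ to $B'$, where
\[
\Psi=-\frac{(c^2-1)(c-S)}{2S^2}=\tfrac12\sigma^2F'' .
\]
The functions $F$ and $\Psi$ are smooth in $(u,\theta_l)$ for $|u|\le1$ and $\theta_l$ near $o_l$. So $B''=O(N)$ and $M'''=O(n)$ in a fixed neighbourhood of zero, and $M''(0)=-J\{1+o_p(1)\}$.

Set $\psi=0$, and suppose that the intercept is such that $E(u)=u_0$. Taylor expansion gives
\[
mE\{F(u)-F(u_0)\}=\Psi(u_0)+m^{-1}\Lambda(u_0)+O(m^{-2}),\qquad \Lambda=\tfrac16\kappa_3F'''+\tfrac18\sigma^4F^{(4)} .
\]
Here $\kappa_3$ is the third cumulant of the sum of one response from each half. The part of $mF(u)$ that is not linear in $u-u_0$ has variance $O(1)$. Summing over strata,
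\begin{equation}\label{strata}
M'(0)=a\T\varepsilon-\sum x_l\{\Psi(u_0)+m^{-1}\Lambda(u_0)\}+o_p(n^{1/2}),
\end{equation}
where $a$ and $\varepsilon$ are evaluated at the assumed intercepts.

At the true value, $u_0=0$ and $\kappa_3=0$. At $u=0$ we have
\[
c-S=\omega_l,\qquad S=(1-\omega_l^2)/(2\omega_l),\qquad F^{(4)}=3/S^3 .
\]
With $f_l=\omega_l^3/(1-\omega_l^2)$, it follows that
\[
\Psi(0)=-\tfrac12\omega_l,\qquad \Lambda(0)=\tfrac34f_l,\qquad E\{\Psi(u)\}=-\tfrac12\omega_l+m^{-1}(\tfrac14\omega_l+f_l)+O(m^{-2}).
\]
Now $x_1\omega_1+x_2\omega_2=0$ and $x_1f_1+x_2f_2=9/20$, while $J^{-1/2}N/m\to(18\lambda/37)^{1/2}$. Also ${\rm var}\{B'(0)\}=O(N)$. Therefore
\[
J^{-1/2}M'(0)=\xi-\tfrac34\kappa+o_p(1),\qquad J^{-1/2}B'(0)=\kappa+o_p(1).
\]
By the bounds on $B''$ and $M'''$, both $\hat\psi$ and $\bar\psi$ are $O_p(n^{-1/2})$. Each of $R$, $T_W$ and $T_S$ equals $J^{-1/2}M'(0)+o_p(1)$. As in the proof of Theorem \ref{t2}, both $R^*$ and $\bar R$ equal $J^{-1/2}\{M'(0)+B'(0)\}+o_p(1)$. This proves the first two statements.

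Under bootstrap sampling, \eqref{strata} holds with $u_0$ equal to the observed value of $u$ in each stratum. Then $\sum x_l\Psi(u_0)$ is the observed $B'(0)$, and $\Lambda(u_0)=\Lambda(0)+o_p(1)$ uniformly over strata. Also $J_{\tilde\eta}/J\to1$ in probability. The bootstrap distribution of the pivot therefore converges in probability to the normal distribution with mean $-\kappa-\frac34\kappa$ and variance one. Its upper tail at $\xi-\frac34\kappa$ is $1-\Phi(\xi+\kappa)$. \done

\section*{References}
\begin{enumerate}
\item Barndorff-Nielsen, O.\ E.\ (1983). On a formula for the distribution of the maximum likelihood estimator. {\it Biometrika} {\bf 70}, 343--65.
\item Barndorff-Nielsen, O.\ E.\ (1986). Inference on full or partial parameters based on the standardized signed log likelihood ratio. {\it Biometrika} {\bf 73}, 307--22.
\item Bellio, R., Kosmidis, I., Salvan, A.\ and Sartori, N.\ (2023). Parametric bootstrap inference for stratified models with high-dimensional nuisance specifications. {\it Statist.\ Sinica} {\bf 33}, 1069--91.
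\item Cordeiro, G.\ M.\ and McCullagh, P.\ (1991). Bias correction in generalized linear models. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 53}, 629--43.
\item Cox, D.\ R.\ and Reid, N.\ (1987). Parameter orthogonality and approximate conditional inference (with discussion). {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 49}, 1--39.
\item DiCiccio, T.\ J., Kuffner, T.\ A., Young, G.\ A.\ and Zaretzki, R.\ (2015). Stability and uniqueness of $p$-values for likelihood-based inference. {\it Statist.\ Sinica} {\bf 25}, 1355--76.
\item DiCiccio, T.\ J., Martin, M.\ A.\ and Stern, S.\ E.\ (2001). Simple and accurate one-sided inference from signed roots of likelihood ratios. {\it Can.\ J.\ Statist.}\ {\bf 29}, 67--76.
\item DiCiccio, T.\ J.\ and Young, G.\ A.\ (2008). Conditional properties of unconditional parametric bootstrap procedures for inference in exponential families. {\it Biometrika} {\bf 95}, 747--58.
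\item Hahn, J.\ and Newey, W.\ (2004). Jackknife and analytical bias reduction for nonlinear panel models. {\it Econometrica} {\bf 72}, 1295--1319.
\item He, X.\ and Shao, Q.-M.\ (2000). On parameters of increasing dimensions. {\it J.\ Multivariate Anal.}\ {\bf 73}, 120--35.
\item Koltchinskii, V.\ (2022). Estimation of smooth functionals in high-dimensional models: bootstrap chains and Gaussian approximation. {\it Ann.\ Statist.}\ {\bf 50}, 2386--2415.
\item Lee, S.\ M.\ S.\ and Young, G.\ A.\ (2005). Parametric bootstrapping with nuisance parameters. {\it Statist.\ Probab.\ Lett.}\ {\bf 71}, 143--53.
\item Lin, L., Su, F., Mou, W., Ding, P.\ and Wainwright, M.\ (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.
\item Mammen, E.\ (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. {\it Ann.\ Statist.}\ {\bf 17}, 382--400.
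\item McCullagh, P.\ and Tibshirani, R.\ (1990). A simple method for the adjustment of profile likelihoods. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 52}, 325--44.
\item Nourdin, I.\ and Peccati, G.\ (2012). {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press, Cambridge.
\item Pierce, D.\ A.\ and Bellio, R.\ (2006). Effects of the reference set on frequentist inferences. {\it Biometrika} {\bf 93}, 425--38.
\item Pierce, D.\ A.\ and Peters, D.\ (1992). Practical use of higher order asymptotics for multiparameter exponential families (with discussion). {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 54}, 701--37.
\item Portnoy, S.\ (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. {\it Ann.\ Statist.}\ {\bf 16}, 356--66.
\item Sartori, N.\ (2003). Modified profile likelihoods in models with stratum nuisance parameters. {\it Biometrika} {\bf 90}, 533--49.
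\item Shun, Z.\ and McCullagh, P.\ (1995). Laplace approximation of high dimensional integrals. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 57}, 749--60.
\item Sur, P., Chen, Y.\ and Cand\`es, E.\ J.\ (2019). The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. {\it Probab.\ Theory Related Fields} {\bf 175}, 487--558.
\item Tang, Y.\ and Reid, N.\ (2020). Modified likelihood root in high dimensions. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 82}, 1349--69.
\item Tropp, J.\ A.\ (2012). User-friendly tail bounds for sums of random matrices. {\it Found.\ Comput.\ Math.}\ {\bf 12}, 389--434.
\item Vershynin, R.\ (2018). {\it High-Dimensional Probability}. Cambridge University Press, Cambridge.
\item Whittle, P.\ (1960). Bounds for the moments of linear and quadratic forms in independent variables. {\it Theory Probab.\ Appl.}\ {\bf 5}, 302--5.
\end{enumerate}

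\end{document}
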